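\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{thmopt}{Theorem 4.4}
\newtheorem*{corcodim}{Corollary 4.7}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Hypersurface Models]{Unavoidable Singularities of Hypersurface Models}
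\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generic projection shows that a complex variety of dimension at most five is birational to a semi log canonical hypersurface. We prove that in dimension 17 and higher no construction can achieve this in general: simple abelian varieties, products of curves of genus at least two, and varieties with ample cotangent bundle are not birational to any semi log canonical (equivalently, Du Bois) hypersurface. Moreover, in every dimension generic projection attains the best log canonical threshold that can be guaranteed for a hypersurface model. Finally, we show that no fixed codimension suffices to give every variety a Du Bois model.
\end{abstract}

\maketitle

\section{Introduction}

Every variety is birational to a hypersurface in projective space, and for curves one may take the hypersurface to be nodal. The higher-dimensional counterparts of nodes are the \textit{semi log canonical} (slc) singularities, which for hypersurfaces are the same as the Du Bois singularities. Is every variety birational to an slc hypersurface?

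Building on the work of Roberts (\cite{Rob75}), Doherty (\cite{Doh08}) answered this affirmatively in dimension at most five, by showing that generic projections of sufficiently positive embeddings are slc. Datta and Murayama (\cite{DM19}) proved an analogue in positive characteristic. Following a suggestion of Lazarsfeld, Doherty also showed that the generic projection of a smooth $30$-fold with nef cotangent bundle is not slc. That rules out one construction, but it leaves the question open. One may still blow up the variety, which destroys the positivity of the cotangent bundle, or pass to a singular model, or choose a special linear system. Our main result is that none of this helps.

\begin{mthm}
Let $Y$ be a smooth projective variety of dimension $n\geq17$ such that $\Omega^1_Y$ is nef and every proper subvariety of positive dimension is of general type. Then $Y$ is not birational to any hypersurface in $\P^{n+1}$ with semi log canonical, or Du Bois, singularities. In fact, no such hypersurface of any dimension admits a dominant rational map to $Y$.
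\end{mthm}

The hypotheses hold for simple abelian varieties, for products of curves of genus at least two, and for varieties with ample cotangent bundle. The obstruction is not confined to these. By Theorem \ref{T:maps}, an slc hypersurface cannot be fibered, with fibers of dimension $20$ or more, over \emph{any} variety of general type of dimension at least two. For instance, $S\times\P^{20}$ has no slc hypersurface model when $S$ is a surface of general type. In contrast, $C\times\P^k$ has one for every curve $C$ and every $k$.

Since semi log canonicity is out of reach, one would like to know how mild the singularities can be made. In terms of the log canonical threshold, the answer is that generic projection is already optimal.

\begin{thmopt}
For each $n\geq 1$ there are a number $\lambda_n\in(0,1]$ and an integer $d_n$ with the following properties.
\begin{enumerate}[\upshape (a)]
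\item If a smooth projective $n$-fold is embedded via a $d$-uple embedding with $d\geq d_n$, then its generic projection $X\subset\P^{n+1}$ has $\lct(X)\geq\lambda_n$.
\item If $Y$ is a product of $n$ curves of gonality at least $(n+1)/\lambda_n$, then every hypersurface $X$ birational to $Y$ has $\lct(X)\leq\lambda_n$.
\item If $r(r+1)\leq n$, then $\lambda_n\leq(r+1)(r+2)/2^{r+1}$. Thus $\lambda_n=O(n2^{-\sqrt n})$.
\end{enumerate}
\end{thmopt}

The same method produces points of large multiplicity in higher codimension. Together with a bound of Park (\cite{Par25}), it gives the following.

\begin{corcodim}
For all large $n$, there is an $n$-dimensional variety which is not birational to any Du Bois subvariety of $\P^{n+c}$ with $c\leq\sqrt n/(2\log_2(n+1))$.
\end{corcodim}

Our approach starts from the normalization $f:Z\to X$ of an arbitrary model of $Y$. When $Z$ is smooth with nef cotangent bundle, the Fulton--Lazarsfeld theorem on degeneracy loci gives points where $df$ has large corank. This is the argument of Ein, Ilic and Lazarsfeld (\cite{EIL98}), and of Doherty's counterexample. Here we have no control over $Z$ or its cotangent sheaf. (For singular covers of $\P^n$, Gaffney and Lazarsfeld (\cite{GL80}) find points of local degree at least $\min(\deg,n+1)$, but multiplicity $n+1$ is compatible with semi log canonicity.) So we do not look for a bad point of $f$ itself. We perturb $f$ locally by functions pulled back from $Y$, and show that every singularity type of codimension at most $n$ appears in arbitrarily small perturbations, at \emph{smooth} points of $Z$. Semicontinuity then bounds the singularities of $X$. The global input is the positivity of cone classes (\cite{FL83}), which Pragacz and Weber (\cite{PW07}) earlier applied to singularity classes in their work on Thom polynomials. The argument requires $Z\dashrightarrow Y$ to be a morphism, and we deduce this from the assumed mildness of $X$.

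We do not decide the question here for $6\leq n\leq16$, although Corollary \ref{C:equiv} reduces it to the local study of generic projections. The Main Theorem also does not cover products of elliptic curves.

\section{Definitions and Conventions}

We work over $\C$. Varieties, including hypersurfaces, are reduced and irreducible. A singular variety is of general type if its resolutions are. For a hypersurface $X\subset\P^{n+1}$ we write $\lct(X)$ for the log canonical threshold of the pair $(\P^{n+1},X)$. Then
\[
X\text{ is slc}\iff\lct(X)=1\iff X\text{ is Du Bois},
\]
and in this case the normalization of $X$ forms a log canonical pair with its conductor divisor (\cite[Thm 4.9]{Kol13}, \cite[Thm 4.2]{Doh08}, \cite[Cor. 6.6]{KS11}).

We use the following standard properties of the threshold $\lct_0(R)$ of a holomorphic germ $R$ vanishing at $0\in\C^N$, where $\lct_0(0)=0$ (see \cite{DK01} and \cite[Ch. 9]{Laz04}).
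\begin{enumerate}[\upshape (i)]
\item If the coordinates have weights $v_l\geq0$ and $R$ has weighted order at least $\delta>0$, then $\lct_0(R)\leq\sum v_l/\delta$. In particular, $\lct_0(R)\leq s/\delta$ if $R$ has multiplicity at least $\delta$ along a submanifold of codimension $s$ through $0$.
\item Pulling back by a holomorphic map does not increase the threshold, and pulling back by a submersion preserves it.
\item For a holomorphic family $R(y,\theta)$, the function $(y,\theta)\mapsto\lct_yR(\cdot,\theta)$ is lower semicontinuous.
\item We have $\lct_0(R_1R_2)\leq\min(\lct_0R_1,\lct_0R_2)$, with equality if $R_1$ and $R_2$ involve disjoint sets of variables.
\end{enumerate}

\subsection{Map Germs}

Our reference for this material is \cite{Wal81}. Let $\sO_n$ be the ring of holomorphic germs at $0\in\C^n$, with maximal ideal $\m$, and let $p>n$. Two germs $g,g':(\C^n,0)\to(\C^p,0)$ are \emph{contact equivalent} if an automorphism of $\sO_n$ carries the ideal $(g)$ to $(g')$. The \emph{corank} of $g$ is $\dim\ker dg_0$. A germ of corank at most $m$ is contact equivalent to a \emph{suspension} $(x,w)\mapsto(h(x),w)$ with $x\in\C^m$.

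Denote by $J^k(n,p)$ the affine space of $k$-jets of such germs. A \emph{singularity class} is an irreducible, locally closed, contact invariant subset $\Sigma\subset J^k(n,p)$. Its codimension is taken in $J^k(n,p)$, and its corank is the least corank of its members. A germ lies in $\Sigma$ if its $k$-jet does.

The germ $g$ is \emph{finite} if $Q=\sO_n/(g)$ has finite dimension. For $k\geq\dim Q$, the germs equivalent to $g$ then form a singularity class of codimension
\[
\dim\ \m Q^p/\m\langle\partial_1g,\ldots,\partial_ng\rangle,
\]
and this number is unchanged by suspension. Set $T^1(g)=Q^p/\langle\partial_1g,\ldots,\partial_ng\rangle$. A holomorphic family $G(x,u)$ with $G(x,0)=g$ is \emph{versal} if the derivatives $\partial G/\partial u_l|_{u=0}$ span $T^1(g)$. Every family is then obtained from $G$ by a base change, followed by a family of contact equivalences.

Now let $p=n+1$, and let $G$ be any family deforming a finite germ $g$. After a linear change of the components, $\C\{x,u\}/(G_1,\ldots,G_n)$ is finite and free over $\C\{u\}$. The \emph{local resultant} $R_G(u)$ is the determinant of multiplication by $G_{n+1}$ on this module. It generates the zeroth Fitting ideal of $\C\{x,u\}/(G)$ over $\C\{u\}$, so it is well defined up to a unit and commutes with base change. Define
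\[
\lambda(g)=\lct_0(R_G)\quad\text{for $G$ versal}.
\]
By (ii), $\lct_0(R_{G'})\leq\lambda(g)$ for every family $G'$ deforming $g$. Hence $\lambda(g)$ is well defined, and it is invariant under contact equivalence and suspension. The local resultant of the family $g(x)-y$ defines the image cycle $g_*[\C^n]$, so
\begin{equation}\label{E:image}
0<\lct_0(g_*[\C^n])\leq\lambda(g).
\end{equation}

Finally, $\Res$ denotes the classical resultant of $n+1$ forms on $\P^n$ (\cite[Ch. 13]{GKZ94}). The universal zero scheme is smooth and maps birationally onto $\{\Res=0\}$. Therefore, near a system with finitely many common zeros, $\Res$ is a unit times the product of the local resultants at those zeros.

\section{Forcing Singularities}

In this section we assemble three tools: germs of small codimension with $\lambda<1$, a theorem forcing such germs to appear near a given map, and criteria for a rational map to be a morphism. We begin with the germs.

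\begin{lemma}\label{L:weights}
Let $G(x,u)$ be a versal family for a finite germ $g:(\C^r,0)\to(\C^{r+1},0)$. Give the $x_i$ integer weights $w_i>0$ and the $u_l$ integer weights $v_l\geq0$. If $G_j$ has weighted order at least $d_j>0$ for each $j$, then
\[
\lambda(g)\leq\Big(\sum v_l\Big)\frac{\prod w_i}{\prod d_j}.
\]
\end{lemma}

\begin{proof}
Write $t^vu=(t^{v_l}u_l)_l$. For fixed small $u$, the order in $t$ of $R_G(t^vu)$ is at least the colength of the ideal $(G(x,t^vu))\subset\C\{x,t\}$. The substitution $x_i=\xi_i^{w_i}$ multiplies this colength by $\prod w_i$, and produces $r+1$ equations of multiplicities at least $d_j$ in $r+1$ variables. Thus $R_G$ has weighted order at least $\prod d_j/\prod w_i$, and (i) applies.
\end{proof}

\begin{ex}\label{E:corank}
The germs of corank $r$ form a class $\Sigma^r\subset J^1(n,n+c)$ of codimension $r(r+c)$. When $c=1$, a finite $g\in\Sigma^r$ is equivalent to the suspension of a germ $h$ in $r$ variables, with $r+1$ components in $\m^2$. Adding arbitrary polynomials of bounded, sufficiently large degree to $h$ gives a versal family. Give weight $1$ to the variables and the linear coefficients, weight $2$ to the constant terms, and weight $0$ to the other coefficients. The lemma gives
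\[
\lambda(g)\leq(r+1)(r+2)/2^{r+1}.
\]
This is less than $1$ for the class $\Sigma^4$, of codimension $20$.
\end{ex}

\begin{ex}\label{E:20}
There is also a class of codimension $20$ with $\lambda<1$ in corank two. Let $g=(x^4,\,xy^2,\,y^3+x^3y)$. If $x$ and $y$ have weights $2$ and $3$, its components have degrees $8,8,9$. The algebra $Q$ has the basis
\[
1,\ x,\ y,\ x^2,\ xy,\ x^3,\ y^2,\ x^2y,\ x^3y
\]
with weights $0,2,3,4,5,6,6,7,9$. We have $\partial_xg=(4x^3,y^2,3x^2y)$ and $\partial_yg=(0,2xy,3y^2+x^3)$. If $e_j$ is the standard basis of $Q^3$, then $\m\langle\partial_xg,\partial_yg\rangle$ is spanned by $x^2ye_2$ and the three vectors $x^3ye_j$. So the class of $g$ has codimension $24-4=20$.

A basis of $T^1(g)$ is obtained from the monomial basis of $Q^3$ by omitting these four vectors, together with $x^3e_1$ and $xye_2$. In the corresponding versal family, give the coefficient of a monomial of weight $w$ in the $j$th component the weight $d_j-w$. These weights are positive, with sum $8\cdot25-3\cdot33-(1+2+3)=95$. Since $8\cdot8\cdot9/6=96$, we obtain $\lambda(g)\leq95/96$.
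\end{ex}

Either example suffices to prove the Main Theorem for $n\geq20$. To reach $17$ we use several systems of weights in succession.

\begin{lemma}\label{L:initial}
Suppose $\lct_0(R)=1$. Give the coordinates integer weights $v_l\geq0$ with sum $s>0$, and assume that $R$ has weighted order at least $s$. Then the part of $R$ of weight $s$ also has threshold $1$ at the origin.
\end{lemma}

\begin{proof}
Write $R(t^vu)=t^s\widetilde R(u,t)$. The birational map $(u,t)\mapsto(t^vu,t)$ pulls back $du\wedge dt/(tR)$ to $du\wedge dt/(t\widetilde R)$. By (iv), the first form has at most a simple pole along every divisor over a neighborhood of the origin. The same then holds for the second, so the divisor $t\widetilde R=0$ is log canonical. By adjunction to $t=0$, so is $\widetilde R(u,0)=0$.
\end{proof}

\begin{prop}\label{P:17}
The germ $g=(xy+z^2,\ xz+y^2,\ yz+x^3,\ x^4)$ is finite, its class has codimension at most $17$, and $\lambda(g)<1$.
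\end{prop}

\begin{proof}
The ideal $(xy+z^2,xz+y^2,yz)$ contains every cubic monomial except $x^3$. By Nakayama's lemma, $\m^4$ and these cubic monomials vanish in $Q$. Thus $Q$ is spanned by $1,x,y,z,x^2,y^2,z^2,x^3$.

Dropping the fourth component, the partial derivatives of $g$ become $\partial_x=(y,z,3x^2)$, $\partial_y=(x,2y,z)$ and $\partial_z=(2z,x,y)$ in $Q^3$. The elements $x^2\partial_y$, $x^2\partial_z$ and $x\partial_x+y\partial_y+z\partial_z$ are the three vectors $x^3e_j$. Modulo these,
\begin{align*}
y\partial_x&=(y^2,0,0), & z\partial_x&=(0,z^2,0),\\
z\partial_y&=(-y^2,0,z^2), & y\partial_z&=(0,-z^2,y^2),\\
x\partial_x&=(-z^2,-y^2,0), & y\partial_y&=(-z^2,2y^2,0),\\
x\partial_y&=(x^2,-2z^2,-y^2), & x\partial_z&=(-2y^2,x^2,-z^2).
\end{align*}
Hence $\m Q^4/\m\langle\partial g\rangle$ is spanned by $x^2e_3$, nine linear terms in the first three components, and seven monomials in the fourth. The codimension is therefore at most $17$. In $T^1(g)$ the derivatives themselves eliminate $ye_1$, $xe_1$ and $xe_2$. So $G=(q_1,\,q_2,\,q_3+x^3,\,\varphi+x^4)$ is versal, where
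\begin{align*}
q_1&=xy+z^2+a_1z+b_1,\\
q_2&=xz+y^2+a_2y+a_3z+b_2,\\
q_3&=yz+a_0x^2+a_4x+a_5y+a_6z+b_3,\\
\varphi&=c_0x^3+c_1x^2+c_2y^2+c_3z^2+c_4x+c_5y+c_6z+c_7.
\end{align*}
Let $\rho=\Res(q_1,q_2,q_3,\varphi)$, the resultant of three quadrics and a cubic on $\P^3$. Assume that $\lct_0(R_G)=1$. We apply Lemma \ref{L:initial} three times and reach a contradiction.

\smallskip\noindent\emph{Step 1.} Give $x,y,z$ weight $1$, and weight the parameters so that $q_1,q_2,q_3,\varphi$ are homogeneous of degrees $2,2,2,3$. The weights of the parameters have sum $24$.

The first two components of $g$ define four lines: the $x$-axis, and three lines on which $yz=x^2$. Hence the first three components have colength $3+3\cdot2=9$, and $R_G$ is the product of the values of $\varphi+x^4$ at the nine small zeros of $(q_1,q_2,q_3+x^3)$. We also see that the quadratic parts of the $q_i$ have resultant $a_0(1+a_0)^3$, up to a nonzero constant.

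Fix general small parameters, so that the $q_i$ have eight distinct common zeros $p_1,\ldots,p_8\in\C^3$. Multiply each parameter of weight $v$ by $t^v$. As $t\to0$, eight of the nine zeros are $tp_i+O(t^2)$, and the ninth tends to $(-a_0,0,0)$. Consequently
\[
t^{-24}R_G\longrightarrow a_0^3(a_0-c_0)\prod_{i=1}^8\varphi(p_i).
\]
By the Poisson formula, $\rho$ is a constant times $a_0^3(1+a_0)^9\prod\varphi(p_i)$. So $R_G$ has weighted order $24$, and its initial part is a unit times $(a_0-c_0)\rho$. This product therefore has threshold $1$.

\smallskip\noindent\emph{Step 2.} Give the nine parameters $a_0,c_0,\ldots,c_7$ weight $1$, and the others weight $0$. Since $\rho$ is homogeneous of degree $8$ in the $c_i$, the lemma applies again. It follows that $(a_0-c_0)\cdot\rho|_{a_0=0}$, and hence $\rho|_{a_0=0}$, has threshold $1$. From now on we set $a_0=0$.

\smallskip\noindent\emph{Step 3.} Let $\rho(s)$ be the resultant obtained after replacing $z^2$ by $sz^2$ in $q_1$, and $y^2$ by $sy^2$ in $q_2$. If the coefficient of $z^2$ in $q_1$ vanishes, the four forms have a common zero at the point at infinity of the $z$-axis. The same is true for the coefficient of $y^2$ in $q_2$ and the $y$-axis. The resultant is thus divisible by the product of these two coefficients, and $\rho(s)=\sum_{j\geq2}s^j\rho_j$.

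Give $x,y,z$ the weights $2,3,3$, and weight the parameters so that the four equations are homogeneous of degrees $5,5,6,6$. Then $s$ has weight $-1$. The other parameters have nonnegative weights, with sum $7+9+16+18=50$. The resultant has degrees $12,12,12,8$ in the four forms, and transforms under $GL_4$ by $\det^{24}$. So $\rho(s)$ has weight
\[
12(5+5+6)+8\cdot6-24(2+3+3)=48,
\]
and $\rho_j$ has weight $48+j$. Applying the lemma to $\rho(1)$ gives $\lct_0(\rho_2)=1$.

\smallskip\noindent\emph{Step 4.} Consider the submanifold $T$ of codimension six defined by
\[
a_1=a_2=a_4=b_3=0,\qquad b_1=-a_3a_6,\qquad b_2=a_3a_5.
\]
At a general point of $T$, and with $s=0$, the three quadrics contain the curve
\[
y=a_3a_6/x,\qquad z=-a_3a_5/(x+a_3).
\]
On this curve $\varphi$ has poles of orders $3,2,2$, so it has seven distinct zeros. With the two points at infinity from Step 3, the system has at least nine common zeros in $\P^3$. It has only finitely many, because the quadrics have just three common zeros at infinity and $c_7$ is general. Hence $\Res$ has multiplicity at least $9$ at this system, and $\rho_2$ has multiplicity at least $7$ along $T$. By (i) we get $\lct_0(\rho_2)\leq6/7$, a contradiction.
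\end{proof}

\subsection{Perturbations of Finite Maps}

A map from a singular variety need not exhibit a given singularity class at any smooth point. The following weaker notion is enough for our purposes.

\begin{defn}
Let $Z$ be an $n$-dimensional variety, $f:Z\to\P^p$ a morphism, and $\Sigma\subset J^k(n,p)$ a singularity class. We say that $f$ is \emph{adjacent to $\Sigma$} at $z\in Z$ if there exist
\begin{itemize}
\item a holomorphic family of maps $f_\theta$ from an analytic neighborhood of $z$ to $\P^p$, with $\theta\in(\C^N,0)$ and $f_0=f$, and
\item a sequence $(z_\nu,\theta_\nu)\to(z,0)$,
\end{itemize}
such that $Z$ is smooth at $z_\nu$ and the germ of $f_{\theta_\nu}$ at $z_\nu$ lies in $\Sigma$.
\end{defn}

\begin{lemma}\label{L:semi}
Let $X\subset\P^p$ be an $n$-dimensional variety. Suppose that its normalization $f:Z\to X$ is adjacent to $\Sigma$ at $z$, and set $x=f(z)$.
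\begin{enumerate}[\upshape (a)]
\item If $\Sigma=\Sigma^r$, then $\mult_xX\geq2^r$.
\item If $p=n+1$, then $\lct(X)\leq\lambda(g)$ for some finite germ $g$ in $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose affine coordinates centered at $x$ such that the projection to the first $n$ coordinates is finite of degree $\mult_xX$ on the germ $(X,x)$. Let $f'_\theta$ consist of the first $n$ components of $f_\theta$. The point $z$ is isolated in its fiber under $f'_0$. So $(z',\theta)\mapsto(f'_\theta(z'),\theta)$ is a branched covering, of some degree $e$, from a neighborhood of $(z,0)$ onto a polydisc $V\times\Theta$, with $(z,0)$ the only point over the origin. For each $\theta$, the finite map $f'_\theta$ is a local isomorphism over a general point of $V$, and so is the total map there. Thus every $f'_\theta$ has degree $e$. Taking $\theta=0$ gives $e\leq\mult_xX$.

In case (a), $f'_{\theta_\nu}$ has corank at least $r$ at $z_\nu$. Its fiber there is defined by $n$ equations, $r$ of which may be taken in $\m^2$. Its local degree is therefore at least $2^r$, and so $e\geq2^r$.

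In case (b), let $\Phi(y,\theta)$ be the characteristic polynomial, in the variable $y_{n+1}$, of the last component of $f_\theta$ with respect to this covering. It is holomorphic, and $\Phi(\cdot,\theta)$ defines the image cycle of $f_\theta$ for every $\theta$. Since $f$ is birational, $\Phi(\cdot,0)$ divides a local equation of $X$. Let $g_\nu$ be the germ of $f_{\theta_\nu}$ at $z_\nu$. It is finite, and the equation of its image cycle divides $\Phi(\cdot,\theta_\nu)$ at $y_\nu=f_{\theta_\nu}(z_\nu)$. For large $\nu$, properties (iii), (iv) and \eqref{E:image} give
\[
\lct(X)\leq\lct_0\Phi(\cdot,0)\leq\lct_{y_\nu}\Phi(\cdot,\theta_\nu)\leq\lambda(g_\nu).\qedhere
\]
\end{proof}

For the rest of this subsection, $Z$ is an $n$-dimensional variety with arbitrary singularities, $f:Z\to\P^p$ is a morphism with finite fibers, and $a:Z\to M$ is a morphism to a smooth variety of positive dimension. We fix a projective subvariety $F\subset Z$ such that $a^*\Omega^1_M|_F$ is nef.

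Let $\sN\to F$ be the bundle whose fiber over $z$ consists of the $k$-jets of maps
\[
\psi:(M,a(z))\to(\P^p,f(z)).
\]
It is Zariski locally trivial, with fiber an affine space of some dimension $e$, and the constant jets form a section $\sigma$. Its transition functions are not linear when $k>1$. Nevertheless it behaves like an ample vector bundle.

\begin{lemma}\label{L:meet}
Every closed subvariety $B\subset\sN$ of dimension at least $e$ meets $\sigma(F)$.
\end{lemma}

\begin{proof}
We use the theorem of Fulton and Lazarsfeld (\cite{FL83}; see also \cite[\S 8.2]{Laz04}): in an ample vector bundle of rank $e$ on a projective variety, a nonempty closed cone of pure dimension $e$ has positive intersection number with the zero section.

Let $\mathcal P$ be the sheaf of $k$th order principal parts of $\sO_M$, with augmentation ideal $\mathcal J$. Form the extended Rees algebra
\[
\mathcal R=\mathcal P[t,\,t^{-1}\mathcal J]\subset\mathcal P[t,t^{-1}].
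\]
In local coordinates, $\mathcal P=\sO_M[\xi]/(\xi)^{k+1}$ and $\mathcal R=\sO_M[t][\eta]/(\eta)^{k+1}$ with $\xi=t\eta$. So $\mathcal R$ is a locally free algebra on $M\times\A^1$. It agrees with $\mathcal P$ for $t\neq0$, and with $\bigoplus_{j=0}^k\Sym^j\Omega^1_M$ for $t=0$.

Let $\widetilde\sN\to F\times\A^1$ be the bundle whose fiber over $(z,t)$ consists of the pointed morphisms $\Spec\mathcal R_{(a(z),t)}\to(\P^p,f(z))$, where $\mathcal R_{(a(z),t)}$ is the fiber algebra. It is smooth of relative dimension $e$, so its constant section $\widetilde\sigma$ is a regular embedding. Over $t=0$, the normal bundle of $\widetilde\sigma$ is
\[
E=\bigoplus_{j=1}^k\big(\Sym^ja^*\Omega^1_M\otimes f^*T_{\P^p}\big)\big|_F.
\]
Since $f|_F$ is finite, each summand is the product of a nef bundle and an ample bundle. Hence $E$ is ample.

The inclusion $\mathcal P[t]\subset\mathcal R$ induces a morphism $\sN\times\A^1\to\widetilde\sN$, given locally by $\psi(\xi)\mapsto\psi(t\eta)$. Over $t\neq0$ it is an isomorphism respecting the constant sections. Over $t=0$ it sends every jet to a constant jet.

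Suppose that $B$ misses $\sigma(F)$. Passing to a subvariety, we may assume $\dim B=e$. Let $\widetilde B\subset\widetilde\sN$ be the closure of the image of $B\times\A^1$. It has dimension $e+1$, and its intersection $T$ with the constant section is nonempty, projective, and supported over $t=0$. Let $i:\{0\}\to\A^1$ be the inclusion and $\widetilde B_0$ the fiber of $\widetilde B$ over $0$. Refined Gysin maps commute (\cite[Thm 6.4]{Ful98}), so
\[
i^!\widetilde\sigma^![\widetilde B]=\widetilde\sigma^![\widetilde B_0]\quad\text{in }A_0(T).
\]
The left side is zero, since $\widetilde\sigma^![\widetilde B]$ is supported over $t=0$ and $i$ has trivial normal bundle. The right side is, by definition, the intersection of the zero section of $E$ with the normal cone to $T\cap\widetilde B_0$ in $\widetilde B_0$. This cone is nonempty of pure dimension $e$, so the right side has positive degree. This is a contradiction.
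\end{proof}

\begin{thm}\label{T:adj}
Let $Z^\circ$ be the open set where $Z$ is smooth, $f$ is an immersion, and $da$ has rank at least $m$. Assume that $F$ meets $Z^\circ$. Let $\Sigma\subset J^k(n,p)$ be a singularity class of corank at most $m$ and codimension at most $\dim F$. Then $f$ is adjacent to $\Sigma$ at some point of $F$.
\end{thm}

\begin{proof}
Let $B^\circ\subset\sN$ be the set of pairs $(z,\psi)$ such that $z\in F\cap Z^\circ$ and the germ of $f-\psi\circ a$ at $z$ lies in $\Sigma$. The difference is taken in an affine chart of $\P^p$. A change of chart multiplies it by an invertible matrix of functions, so $B^\circ$ is well defined.

We first show that $B^\circ$ is nonempty. Take $z\in F\cap Z^\circ$, and choose local functions $x_1,\ldots,x_m$ on $M$ which vanish at $a(z)$ and whose pullbacks have independent differentials at $z$. Since $f$ is an immersion, there are affine coordinates centered at $f(z)$ in which $f=(f_1,w)$, where $(x,w)$ is a coordinate system on $Z$. The class $\Sigma$ contains a suspension $(h(x),w)$. Set $\psi=(f_1(x,0)-h(x),\,0)$. Then
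\[
f-\psi\circ a=\big(h(x)+f_1(x,w)-f_1(x,0),\ w\big)
\]
generates the same ideal as $(h(x),w)$. So $(z,\psi)\in B^\circ$.

Using \'etale coordinates, we see that $B^\circ$ is Zariski locally the preimage of $\Sigma$ under a morphism from an open subset of $\sN$ to the smooth variety $J^k(n,p)$. Hence it is locally closed, and
\[
\dim B^\circ\geq\dim F+e-\operatorname{codim}\Sigma\geq e.
\]
By Lemma \ref{L:meet}, the Zariski closure of $B^\circ$ contains a point $\sigma(z)$. This is also its closure in the classical topology, so $\sigma(z)$ is the limit of a sequence $(z_\nu,\psi_\nu)\in B^\circ$.

Fix coordinates centered at $a(z)$ and at $f(z)$. For a polynomial map $\theta$ of degree at most $k$ in these coordinates, put $f_\theta=f-\theta\circ a$. The jet $\psi_\nu$ is represented by a unique such polynomial $\theta_\nu$, and $\theta_\nu\to0$. By construction, the germ of $f_{\theta_\nu}$ at $z_\nu$ lies in $\Sigma$.
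\end{proof}

\subsection{Extending Rational Maps}

In our applications, $a$ is at first only a rational map. Maps from log terminal varieties to varieties without rational curves are morphisms, by Hacon and McKernan (\cite{HM07}). The cone over a plane cubic shows that more is needed in the log canonical case.

\begin{prop}\label{P:ext}
Let $(Z,D)$ be a projective log canonical pair of dimension $n$, with $D$ an effective $\Q$-divisor. Let $M$ be a projective variety whose subvarieties of dimensions $1,\ldots,n-1$ are all of general type. Then every rational map $a:Z\dashrightarrow M$ is a morphism.
\end{prop}

\begin{proof}
We may assume $n\geq2$, so that $M$ contains no rational curves. Let $\mu:(W,\Delta)\to(Z,D)$ be a projective $\Q$-factorial dlt modification, with $K_W+\Delta=\mu^*(K_Z+D)$ (\cite[\S 1.4]{Kol13}). The fibers of a resolution of a dlt pair are rationally chain connected (\cite[Cor. 1.5]{HM07}), so $h=a\circ\mu$ is a morphism. Let $H$ be the pullback by $h$ of an ample divisor.

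Suppose that the indeterminacy locus $I$ of $a$ is nonempty. Replace $Z$ by a small affine open set meeting $I$. We may then assume that $I$ is irreducible, and that every log canonical center $V$ of $(W,\Delta)$ with $\mu(V)\subset I$ dominates $I$. Let $V'$ be a component of a general fiber of such a map $V\to I$. By adjunction, $V'$ carries a log canonical pair with $K_{V'}+\Delta_{V'}\sim_\Q0$. Log Kodaira dimension is additive for fibrations of log canonical pairs over a base of general type (\cite{Cam04}, \cite[Thm 1.7]{Fuj17}). So $V'$ has no surjective morphism to a positive-dimensional variety of general type. As $\dim V'<n$, the image $h(V')$ is a point. Shrinking $Z$ again, we may assume that $H$ has degree zero on every $\mu$-contracted curve in these centers $V$.

Since $Z$ is affine, $\mu_*\sO_W(-H)$ is globally generated. Over $Z\setminus I$ the divisor $H$ is a pullback from $Z$, so $|-H|$ has no base points there. Let $G$ be a general member and $\varepsilon>0$ a small rational number. The only log canonical centers which $G$ can contain are those mapping into $I$. Hence the non-log-canonical locus of $(W,\Delta+\varepsilon G)$ is contained in their union. Moreover $K_W+\Delta+\varepsilon G\equiv_Z-\varepsilon H$.

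By the cone theorem for arbitrary pairs (\cite[Thm 1.1]{Fuj11}), $\overline{NE}(W/Z)$ is generated by three kinds of classes: those on which $K_W+\Delta+\varepsilon G$ is nonnegative, those coming from the non-log-canonical locus, and classes of rational curves. The nef divisor $H$ vanishes on all three. Thus $h$ contracts every fiber of $\mu$ and descends to a morphism on $Z$, contradicting $I\neq\emptyset$.
\end{proof}

If we only know that $M$ itself is of general type, the map is still defined along a general fiber.

\begin{prop}\label{P:almost}
Let $(Z,D)$ be as in Proposition \ref{P:ext}, and let $a:Z\dashrightarrow M$ be a dominant map to a variety of general type. After replacing $M$ by a suitable smooth projective model, the closure of a general fiber of $a$ is disjoint from the indeterminacy locus $I$.
\end{prop}

\begin{proof}
Adding a general sufficiently ample divisor to $D$, we may assume that $K_Z+D$ is ample. By flattening (\cite[Lemma 7.3]{Vie83}), we may choose $M$ and a log resolution $\mu:W\to Z$ such that $h=a\circ\mu$ is a morphism, and every prime divisor whose image in $M$ has codimension at least two is $\mu$-exceptional. We may also assume that $\mu^{-1}(I)$ is a divisor. We must show that no component $G$ of $\mu^{-1}(I)$ dominates $M$. Suppose that one does.

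Write $K_W+\Delta=\mu^*(K_Z+D)+E$, where $\Delta$ is the strict transform of $D$ plus the reduced exceptional divisor. Then $E$ is effective and exceptional. Choose $k$ such that $kD$ is integral and $N=k(K_Z+D)$ is very ample. Let $A$ be very ample on $M$, and choose $\alpha>0$ such that $\alpha kK_M-2A$ is effective.

The sheaf $\mathcal G=h_*\sO_W(k(K_{W/M}+\Delta))$ is weakly positive (\cite[Thm 4.13]{Cam04}, \cite[Thm 1.1]{Fuj17}). So there is a $\beta>0$ such that, with $b=\alpha\beta$, the sheaf $(\Sym^b\mathcal G)^{**}\otimes\sO_M(\beta A)$ is generically generated by global sections. Pull these sections back to $W$, apply the multiplication map, and multiply by a fixed nonzero section of $bkK_M-(\beta+1)A$. This gives rational sections of
\[
\sO_W(b\mu^*N+bkE-h^*A)
\]
whose poles are $\mu$-exceptional. Their $\C(M)$-span contains the $b$th power of every element of the generic fiber of $\mathcal G$. Since $N$ is very ample, one such element has order exactly $k\ord_GE$ along $G$. The valuation $\ord_G$ is trivial on $\C(M)$, so one of our sections $s$ satisfies $\ord_Gs\leq bk\ord_GE$.

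For $0\neq\tau\in H^0(M,A)$, divide $s\cdot h^*\tau$ by the canonical section of $bkE$. The result is a rational section of $b\mu^*N$ with exceptional poles. Since $Z$ is normal, it is the pullback of a section $s_\tau\in H^0(Z,bN)$. We have $\ord_G\mu^*s_\tau\leq0$, so $s_\tau$ does not vanish identically on $\mu(G)$. But the sections $s_\tau$ define the map $a$. Hence $a$ is regular at the generic point of $\mu(G)\subset I$, a contradiction.
\end{proof}

The last criterion is elementary, and does not require log canonicity.

\begin{prop}\label{P:gon}
Let $X$ be a projective variety with normalization $Z$. Let $C$ be a smooth projective curve whose gonality exceeds the multiplicity of $X$ at every point. Then every rational map $a:Z\dashrightarrow C$ is a morphism.
\end{prop}

\begin{proof}
As in Lemma \ref{L:semi}, each $z\in Z$ has a neighborhood which is a branched covering $\pi:U\to V$ of a polydisc, of degree $e$ less than the gonality of $C$. Summing $a$ over the fibers of $\pi$ gives a meromorphic map $V\dashrightarrow\Sym^eC$. By the assumption on the gonality, $\Sym^eC$ embeds in the Jacobian. Meromorphic maps from manifolds to complex tori are holomorphic, so we obtain a holomorphic family of divisors $D_v$ on $C$. The graph of $a$ over $U$ lies in $\{(z',c)\mid c\in D_{\pi(z')}\}$, and so has finite fibers over $U$. By Zariski's Main Theorem, $a$ is a morphism.
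\end{proof}

\section{Singularities of Birational Models}

\subsection{Proof of the Main Theorem}

We first restrict the rational maps which an slc hypersurface can admit.

\begin{thm}\label{T:maps}
Let $X\subset\P^{n+1}$ be an slc hypersurface. Let $a:X\dashrightarrow M$ be a rational map to a smooth projective variety, with image of dimension $m\geq2$. Set $s=17$ if $m\geq3$, and $s=20$ if $m=2$.
\begin{enumerate}[\upshape (a)]
\item If $\Omega^1_M$ is nef, and all subvarieties of $M$ of dimensions $1,\ldots,n-1$ are of general type, then $n<s$.
\item If $a$ is dominant and $M$ is of general type, then $n-m<s$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $f:Z\to X$ be the normalization, which is log canonical together with its conductor. Suspending the germ of Proposition \ref{P:17} or of Example \ref{E:20}, we obtain a class $\Sigma\subset J^k(n,n+1)$ of corank at most $m$ and codimension at most $s$, on which $\lambda<1$. By Lemma \ref{L:semi}(b), $f$ is nowhere adjacent to $\Sigma$.

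In case (a), the map $Z\dashrightarrow M$ is a morphism by Proposition \ref{P:ext}. If $n\geq s$, then Theorem \ref{T:adj} applies with $F=Z$ and gives a contradiction.

In case (b), choose $M$ as in Proposition \ref{P:almost}, and replace $Z$ by the domain of definition of $a$. Let $F$ be the component, through a general point of $Z$, of the fiber of $a$ containing that point. Then $F$ is projective of dimension $n-m$, and it meets $Z^\circ$. The bundle $a^*\Omega^1_M|_F$ is trivial, hence nef. If $n-m\geq s$, then Theorem \ref{T:adj} again gives a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Suppose that an slc hypersurface dominates $Y$. By Bertini's theorem, its intersection with a general linear subspace $\P^{n+1}$ is an slc hypersurface of dimension $n$ which still dominates $Y$. Theorem \ref{T:maps}(a), with $M=Y$ and $m=n$, gives $n<17$.
\end{proof}

\begin{ex}\label{E:list}
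The hypotheses of the Main Theorem hold for the following varieties of dimension $n\geq17$.
\begin{enumerate}[\upshape (1)]
\item Products of curves of genus at least two. A subvariety maps generically finitely onto the product of some of the factors, so it is of general type.
\item Simple abelian varieties, by Ueno's theorem (\cite[Thm 10.9]{Uen75}).
\item Varieties with ample cotangent bundle (\cite[\S 6.3]{Laz04}). These include general complete intersections of large degrees and codimension at least $n$ (\cite{BD18}), which are simply connected.
\end{enumerate}
For each such $Y$ and every $k$, the product $Y\times\P^k$ has no slc hypersurface model either.
\end{ex}

\begin{ex}\label{E:curves}
The hypothesis $m\geq2$ in Theorem \ref{T:maps} is sharp: for every smooth projective curve $C$ and every $n\geq1$, the product $C\times\P^{n-1}$ is birational to an slc hypersurface.

First note that $\lambda(x^j,0)=1$. A versal family is $(P_1,P_2)$, with $P_1$ monic of degree $j$ and $\deg P_2<j$. On the finite cover obtained by adjoining the roots $x_i$ of $P_1$, the resultant is $R=\prod P_2(x_i)$. The two Vandermonde determinants cancel in the pullback of the volume form divided by $R$, which is therefore $\pm\bigwedge dx_i\wedge\bigwedge d\log P_2(x_i)$. Such a form has at most simple poles on every smooth model, so $\lct_0(R)=1$.

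Now let $L$ be a line bundle of large degree on $C$, and $V=H^0(C,L)^{\oplus2}$. The pairs vanishing on some divisor of degree $n+2$ have codimension at least $n+2$, so a general $\P^{n+1}\subset\P(V)$ avoids them. At every other pair, $V$ surjects onto the direct sum of the spaces $T^1$ at the common zeros. By (ii) and (iv), the resultant divisor is log canonical there. Its restriction $X$ to $\P^{n+1}$ is then log canonical, and in particular reduced. Finally, $X$ is the image cycle of the incidence variety in $C\times\P^{n+1}$, which is a $\P^{n-1}$-bundle over $C$.
\end{ex}

\subsection{Generic Projections versus Arbitrary Models}

Theorem \ref{T:adj} applies to every class of codimension at most $n$, while a generic projection avoids the classes of higher codimension. We now make this comparison precise.

Let $U_k\subset J^k(n,n+1)$ be the open set where $\dim\sO_n/((g)+\m^{k+1})\leq k$. For such $g$ we have $\m^k\subset(g)$, and the contact class of $g$ is determined by its $k$-jet. The preimage of $U_k$ in $J^{k+1}(n,n+1)$ lies in $U_{k+1}$, and every jet extends to a finite germ. It follows that the codimension of the complement of $U_k$ tends to infinity with $k$. Fix $k$ so that it exceeds $n$.

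The function $\lambda$ is constructible on $U_k$. Indeed, by adding general homogeneous forms of degree $k+1$, we can represent any jet in $U_k$ by a system of forms on $\P^n$ whose only common zero is the origin. The family of all systems of degree $k+1$ is versal there. So $\lambda$ is the threshold of $\Res$ at any such representative, and the threshold of a polynomial is a constructible function of the point.

Define $\lambda_n$ to be the least value of $\lambda$ on $U_k$ whose level set has codimension at most $n$. The contact group is connected, so this level set contains a singularity class $\Sigma_n$ of codimension at most $n$. Set $d_n=k(n+1)$.

\begin{thm}\label{T:opt}
The numbers $\lambda_n$ and $d_n$ have the following properties.
\begin{enumerate}[\upshape (a)]
\item If a smooth projective $n$-fold $Y$ is embedded via a $d$-uple embedding with $d\geq d_n$, then its generic projection $X\subset\P^{n+1}$ has $\lct(X)\geq\lambda_n$.
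\item If $Y$ is a product of $n$ curves of gonality at least $(n+1)/\lambda_n$, then every hypersurface $X$ birational to $Y$ has $\lct(X)\leq\lambda_n$.
\item If $r(r+1)\leq n$, then $\lambda_n\leq(r+1)(r+2)/2^{r+1}$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $V$ be the space of sections on $Y$ given by forms of degree $d$. It separates $k$-jets at one point, values at $n+2$ points, and $(k-1)$-jets at $n+1$ points. Call $v\in V^{n+1}$ \emph{bad} if it has at least $n+2$ zeros on $Y$, or if its germ at some zero lies outside $U_k$ or has $\lambda<\lambda_n$. The first condition has codimension at least $(n+2)(n+1)-(n+2)n=n+2$. The second has codimension at least $(n+1)+(n+1)-n=n+2$. Let $\mathcal U$ be the complement of the closure of the bad set.

Over $\mathcal U$ the universal zero scheme is finite, and its Fitting ideal defines a divisor $\mathcal D$. If $v\in\mathcal U$ has germs $g_1,\ldots,g_l$ at its zeros, then $V^{n+1}$ surjects onto $\bigoplus T^1(g_i)$. So near $v$, the equation of $\mathcal D$ is the pullback by a submersion of the product of the resultants of minimal versal families for the $g_i$. By (ii) and (iv), $\lct_v(\mathcal D)=\min\lambda(g_i)\geq\lambda_n$.

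Consider the smooth morphism
\[
V^{n+2}\times\A^{n+1}\to V^{n+1},\qquad(s,y)\mapsto(s_i-y_is_0)_{i=1}^{n+1}.
\]
For general $s$, the slice $\{s\}\times\A^{n+1}$ maps into $\mathcal U$, by the codimension estimate. By generic smoothness applied to a log resolution, the pullback of $\mathcal D$ to this slice has threshold at least $\lambda_n$. Fitting ideals commute with base change, so this pullback is the image cycle of $(s_0:\cdots:s_{n+1}):Y\to\P^{n+1}$ in the chart $y_0\neq0$. That cycle is $X$, and the other charts are treated in the same way.

(b) Suppose $\lct(X)>\lambda_n$. By (i), every point of $X$ has multiplicity less than $(n+1)/\lambda_n$. By Proposition \ref{P:gon}, the birational map from the normalization $Z$ to $Y$ is a morphism. The factors of $Y$ have positive genus, so $\Omega^1_Y$ is nef. Theorem \ref{T:adj}, with $F=Z$ and $m=n$, shows that $Z\to X$ is adjacent to $\Sigma_n$. Then Lemma \ref{L:semi}(b) gives $\lct(X)\leq\lambda_n$, a contradiction.

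(c) The jets of corank $r$ have codimension at most $n$, so they meet $U_k$ in a set of codimension at most $n$. Now apply Example \ref{E:corank}.
\end{proof}

In other words, $\lambda_n=\min_Y\sup_X\lct(X)$, where $Y$ runs over all $n$-dimensional varieties and $X$ over the hypersurfaces birational to $Y$.

\begin{cor}\label{C:equiv}
For each $n$, the following are equivalent.
\begin{enumerate}[\upshape (1)]
\item Every $n$-dimensional variety is birational to an slc hypersurface.
\item Some simple abelian $n$-fold is birational to an slc hypersurface.
\item $\lambda_n=1$.
\item The generic projections in Theorem \ref{T:opt}(a) are all slc.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (2), and let $X$ be such a hypersurface. By Proposition \ref{P:ext} and Theorem \ref{T:adj}, its normalization is adjacent to $\Sigma_n$. Lemma \ref{L:semi}(b) gives $1=\lct(X)\leq\lambda_n$, which is (3). Theorem \ref{T:opt}(a) shows that (3) implies (4). Resolution of singularities shows that (4) implies (1), and (2) is a special case of (1).
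\end{proof}

\subsection{Counterexamples in Higher Codimension}

Every $n$-dimensional variety has a smooth model in $\P^{2n+1}$. One might hope that a few extra dimensions beyond $\P^{n+1}$ already allow a Du Bois model. Multiplicities show that they do not.

\begin{thm}\label{T:mult}
Let $r,c\geq1$ satisfy $r(r+c)\leq n$, and let $Y$ be a product of $n$ curves of gonality at least $2^r$. Then every subvariety $X\subset\P^{n+c}$ birational to $Y$ has a point of multiplicity at least $2^r$.
\end{thm}

\begin{proof}
Suppose not. By Proposition \ref{P:gon}, the birational map from the normalization $Z$ of $X$ to $Y$ is a morphism. By Theorem \ref{T:adj}, the map $Z\to\P^{n+c}$ is adjacent to $\Sigma^r$. This contradicts Lemma \ref{L:semi}(a).
\end{proof}

\begin{cor}\label{C:codim}
For all large $n$, there is an $n$-dimensional variety which is not birational to any Du Bois subvariety of $\P^{n+c}$ with $c\leq\sqrt n/(2\log_2(n+1))$.
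\end{cor}

\begin{proof}
It suffices to treat the largest such $c$. Park (\cite{Par25}) proved that a point of embedding dimension $e$ on an $n$-dimensional Du Bois variety has multiplicity at most $\binom en$. For a subvariety of $\P^{n+c}$, this is at most
\[
\binom{n+c}{c}\leq(n+1)^c\leq2^{\sqrt n/2}.
\]
Set $r=\lfloor\sqrt n\rfloor-c$. Then $r(r+c)\leq n$, and $r>\sqrt n/2$ for large $n$. Any $Y$ as in Theorem \ref{T:mult} therefore has the required property.
\end{proof}

\end{document}
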